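\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nntheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Null}{Null}
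\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Banach--Lie Models for the String Group\\ and the Whitehead Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct Banach--Lie group models for the string groups of the
classical groups and of $G_2$, and for all higher connected covers of the
classical groups. They come from a general procedure that realizes principal
fibrations by unit groups of Banach algebras. In particular, each $K(\Z,n)$ is
such a unit group. A second construction gives Fr\'echet--Lie group models for
all connected covers of all compact connected Lie groups, and for the loop
space of any countable complex.
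\end{abstract}

\tableofcontents

\section{Introduction}

The Whitehead tower of the orthogonal group begins with $SO(n)$ and $Spin(n)$
and continues with the string group and the fivebrane group \cite{SSS}. From
the string group on, its stages are only prescribed up to homotopy, and one has
to go beyond finite-dimensional groups to represent them. The question whether
they can be realized as Lie groups is raised, for instance, in the introduction
of \cite{SP}. The best class of infinite-dimensional Lie groups to ask for is
that of Banach--Lie groups. There the inverse function theorem holds and the
exponential function is a chart.

Let us recall what is known. Stolz \cite{Stolz} and Stolz and Teichner
\cite{ST} constructed the string group as a topological group, and Sati and
Shim \cite{SaSh} treat higher covers in that category. Smooth models that are
higher groups are due to Baez, Crans, Schreiber and Stevenson \cite{BCSS},
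Henriques \cite{Hen} and Schommer-Pries \cite{SP}; see \cite{Bunk} for a
general framework and further references. Wolfson \cite{Wol} obtained the
fivebrane group as a Lie 7-group.

The result closest to ours is the main theorem of Nikolaus, Sachse and Wockel
\cite{NSW}. For a compact, simple and 1-connected Lie group $G$ they construct
a 3-connected cover $\Gh\to G$ which is an extension of metrizable
Fr\'echet--Lie groups. Its kernel is the gauge group of a principal bundle over
$G$ whose structure group is the projective unitary group of a Hilbert space.
Two features limit this construction. The group $G$ moves the base of the
bundle, so that the Lie algebra of $\Gh$ acts on the gauge algebra by unbounded
operators. Moreover, the input is a Lie group which is a $K(\Z,2)$, and a
higher stage would need a Lie group which is a higher Eilenberg--MacLane space.
We know of no earlier Banach--Lie model for the string group, and of no earlier
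Lie group model for the fivebrane group. Our main result provides both.

\begin{nntheorem}[Theorem \ref{thm:banach} and Corollary \ref{cor:string}]
Let $G$ be one of the groups $SO(n)$, $Spin(n)$ ($n\geq3$), $U(n)$, $SU(n)$,
$Sp(n)$, and let $k\geq 0$. Then there is an extension of separable Banach--Lie
groups
\[
 N\to\Gh\to G
\]
such that $\Gh\to G$ is a $k$-connected cover. For $k=3$ this also holds for
$G=G_2$.
\end{nntheorem}

More generally, we realize every map $X\to BG$ from a simply connected
countable complex that changes only finitely many homotopy groups. The proof
climbs a Postnikov tower inside a class of Banach algebras which we call
finite. We write $A^\circ$ for the group of invertible elements of the form
$1+a$ with $a\in A$.

\begin{nntheorem}[Theorem \ref{thm:step}]
Let $A$ be a finite Banach algebra, $E$ a spectrum with countable homotopy
groups and $\kappa\colon BA^\circ\to\Omega^\infty E$ a pointed map. Then there
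is a finite Banach algebra $A'$ and a split surjection $A'\to A$ such that
$B(A')^\circ$ is the base point component of the homotopy fiber of $\kappa$.
\end{nntheorem}

Here is the idea. In Section \ref{sec:open} we encode $\kappa$ in an open
subset of an $A$-module whose complement is a union of invariant affine
subspaces. In Section \ref{sec:sections} we index these subspaces by a compact
convex set, and replace points that avoid all subspaces by sections that avoid
one subspace at a time. This does not change the stable homotopy type, but it
makes the space locally homogeneous under operators of rank one. Since
$A^\circ$ does not move the index set, all operators involved are bounded. The
new group is a stabilizer in a group of paths.

Several ingredients have precedents. Path groups are used for string models in
\cite{BCSS}. Passing to the convex hull of a system of quadratic forms is
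Agrachev's method \cite{Agr,AL}, and the comparison in Appendix \ref{app} is in
the spirit of Vassiliev's resolutions of discriminants \cite{Vas}. Nonvanishing
sections over spaces of large dimension are the source of the unstable
phenomena in operator algebras found by Dixmier and Douady \cite{DD}, Villadsen
\cite{Vil} and recently Toms \cite{Toms}.

We do not obtain Banach--Lie string groups for $F_4$, $E_6$, $E_7$ and $E_8$,
and we cannot treat infinite Postnikov towers in the Banach category (see
Problem \ref{prob}). In the category used in \cite{NSW} neither restriction is
needed. This follows from a much shorter argument, based on Walter's
diffeomorphism groups of Banach spaces \cite{Wal}.

\begin{nntheorem}[Theorem \ref{thm:frechet}]
Let $G$ be a compact Lie group, $X$ a connected countable CW-complex and
$X\to BG$ a map that is surjective on $\pi_1$. Then there is an extension
$N\to\Gh\to G$ of metrizable Fr\'echet--Lie groups with $B\Gh\simeq X$ over
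$BG$.
\end{nntheorem}

All our constructions depend on choices, and we make no uniqueness assertion.

\section{Preliminaries on unit groups}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Banach spaces and algebras are real, and algebras need not have a unit.
 Lie groups are modeled on locally convex spaces \cite{GN}. A sequence
 $N\to\Gh\to G$ of Lie groups is an \emph{extension} if it is a smooth locally
 trivial principal $N$-bundle.
\item An equivalence is a weak homotopy equivalence. This also applies to
 equivariant maps, so spaces and spectra with an action of a group $H$ are
 taken in the Borel sense. The homotopy orbit space of $Y$ is $Y_{hH}$. Homotopy
 classes of $H$-maps $\Sigma^j\Sigma^\infty_+H\to T$ correspond to elements of
 $\pi_jT$.
\item $I$ is the interval $[-1,1]$.
\end{itemize}

\begin{definition}
A \emph{model} for a map $X\to BG$ is an extension $N\to\Gh\to G$ of Lie groups
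together with an equivalence $B\Gh\simeq X$ over $BG$.
\end{definition}

If $G$ is connected and $X$ is the $(k+1)$-connected cover of $BG$, then $\Gh$
is a $k$-connected cover of $G$. For $G$ compact, simple and 1-connected and
$k=3$, it is a smooth string group model in the sense of \cite{NSW}.

The next lemma is standard (cf.\ \cite{Pal}). One proves it by replacing maps
and homotopies by piecewise linear ones with vertices in some $\cA_i$.

\begin{lemma}\label{lem:dense}
Let $U$ be open in a closed affine subspace $\cA$ of a Banach space, and let
$(\cA_i)$ be a directed family of affine subspaces with dense union in $\cA$.
Then $\colim_i\pi_k(U\cap\cA_i)\to\pi_k(U)$ is bijective for all $k$ and all
base points in the union.
\end{lemma}

\begin{remark}\label{rem:boundary}
Let $U$ be open in a Banach space and let $F_1^\pm,\dots,F_p^\pm$ be convex
subsets of $U$. Consider the space of maps $I^p\to U$ that send each face
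$t_j=\pm1$ into $F_j^\pm$. Restriction to $\partial I^p$ is a fibration from
this space to the convex set of admissible boundary values. So the space is
equivalent to the space of extensions of any one admissible boundary map. The
latter is empty if the boundary map is essential, and is otherwise equivalent to
$\Omega^pU$. In particular, for $p\geq2$, a map $U\to U'$ that respects the
convex sets and is bijective on $\pi_k$ for $p-1\le k\le p+n$ induces an
$n$-connected map of these spaces.
\end{remark}

For a Banach algebra $A$ let $A^+=\R1\oplus A$ be the unitization, with norm
$|\lambda|+\|a\|$, and let $A^\circ$ be the group of invertible elements of
$1+A$. It is open in $1+A$ and thus a Banach--Lie group.

\begin{definition}
A Banach algebra $A$ is \emph{finite} if it is separable and $vu=1$ implies
$uv=1$ in $A^+$.
\end{definition}

Finite-dimensional algebras are finite. If $A$ is finite, then so is each closed
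subalgebra of $C([0,1],A)$.

\begin{lemma}\label{lem:finite}
Let $Z$ be compact and let $M$ be a Banach $C(Z)$-module. Let $\cK$ be a
separable closed algebra of operators on $M$ which is densely spanned by
operators $\xi\mapsto\varphi(\xi)\sigma$, where $\sigma\in M$ and
$\varphi\colon M\to C(Z)$ is a bounded module map. Suppose that a finite Banach
algebra $A$ acts continuously on $M$ by module maps, with
$A\cK+\cK A\subset\cK$. Then the semidirect sum $A\ltimes\cK$ is finite.
\end{lemma}

\begin{proof}
Let $vu=1$ in $A^+\ltimes\cK$. The component $u_0\in A^+$ of $u$ is invertible,
so $u=u_0(1+k)$, where $1+k$ has a left inverse in $1+\cK$. It suffices to show
that $1+k$ is bijective on $M$. Write $k=k_1+k_2$ with $\|k_1\|<1$ and $k_2$ a
finite sum of the spanning operators. Then $1+k=(1+k_1)(1+\alpha\beta)$ for
module maps $\beta\colon M\to C(Z)^r$ and $\alpha\colon C(Z)^r\to M$. If $w$ is
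the resulting left inverse of $1+\alpha\beta$, then $1-\beta w\alpha$ is a left
inverse of $1+\beta\alpha$. This is a square matrix over a commutative ring, so
it is invertible. Hence $1+\alpha\beta$ has the inverse
$1-\alpha(1+\beta\alpha)^{-1}\beta$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $D=A\ltimes\cK$ be a Banach algebra acting continuously on a Banach space
$M$, and let $M_0\subset M$ be a closed subspace containing $DM$. Let $Y$ be a
$D^\circ$-invariant open subset of a translate of $M_0$. Assume that for each
$s\in Y$ there is a bounded linear map $\theta_s\colon M_0\to\cK$ with
$\theta_s(\delta)s=\delta$. For $s_0\in Y$ put
\[
 A':=\{\gamma\in C([0,1],D)\mid \gamma(0)\in A,\ \gamma(1)s_0=0\}.
\]
Then evaluation at $0$ is a homomorphism $A'\to A$ with a bounded linear
section, and $B(A')^\circ$ is equivalent over $BA^\circ$ to the component of
$s_0$ in $Y_{hA^\circ}$.
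\end{proposition}

\begin{proof}
A linear section sends $a$ to the path $t\mapsto a-t\,\theta_{s_0}(as_0)$. The
group
\[
 \cP:=\{\gamma\in C([0,1],D^\circ)\mid\gamma(0)\in A^\circ\}
\]
acts on $Y$ through $\gamma(1)$, and the stabilizer of $s_0$ is $(A')^\circ$.
The orbit map at $s\in Y$ has the local section
$s'\mapsto(t\mapsto1+t\,\theta_s(s'-s))$. So each orbit is open and closed, and
$\cP\to\cP s_0$ is a principal $(A')^\circ$-bundle. It follows that
$B(A')^\circ\simeq(\cP s_0)_{h\cP}$ over $B\cP$. Finally, the inclusion
$A^\circ\to\cP$ of the constant paths and evaluation at $0$ are homomorphisms
and mutually inverse homotopy equivalences.
\end{proof}

\section{Invariant open sets and spectra}\label{sec:open}

In this section and the next we fix a finite Banach algebra $A$ and put
$H:=A^\circ$. We also fix a spectrum $E$ with countable homotopy groups and
trivial $H$-action, and a pointed map $\kappa\colon BH\to\Omega^\infty E$. We
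regard $\kappa$ as an $H$-map from the sphere spectrum $\Sph$ to $E$.

For any $H$-map $\eta\colon\Sph\to T$ let $\Null(T,\eta)$ be the $H$-space of
paths from $\eta$ to $0$ in $\Omega^\infty T$. Then $\Null(E,\kappa)_{hH}$ is
the homotopy fiber of $\kappa$. Our aim is to find an $H$-space $Y$ equivalent
to $\Null(E,\kappa)$ to which Proposition \ref{prop:stab} applies.

\begin{definition}
A \emph{pair of level $m$} consists of an $A$-module $W=V\oplus\R^m$ and an open
set $O\subset W$ of the following kind. The module $V$ is a finite sum of copies
of $A^+$ and $\R$, where $A$ acts on $A^+$ by left multiplication and on all
real coordinates by zero. We denote the coordinates of $\R^m$ by
$y_1,\dots,y_m$. The complement $\Delta:=W\setminus O$ has to satisfy
\begin{enumerate}
\item $0\in\Delta$ and $(1+A)\Delta\subset\Delta$;
\item there is $c<\frac12$ such that $|y_j|\le c$ on $\Delta$ for all $j$.
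\end{enumerate}
The \emph{$r$-fold suspension} of the pair is the pair of level $m+r$ given by
$W\oplus\R^r$ and the complement $O^{(r)}$ of $\Delta\times\{0\}$.
\end{definition}

We always use the $\ell^1$-norm on $W$, with the weight $2^{-j}$ on $y_j$. To a
pair we attach an $H$-space and an $H$-spectrum,
\begin{align*}
 \Lambda(O)&:=\{s\in C(I^m,O)\mid y_j(s(t))=t_j\text{ whenever }t_j=\pm1\},\\
 T(O)&:=\Sigma^{-m}\cofib(\Sigma^\infty_+O\to\Sigma^\infty_+W).
\end{align*}
The map $e\colon(I^m,\partial I^m)\to(W,O)$, $e(t)=(0,t)$, takes values in the
fixed points of $H$ and induces $\eta\colon\Sph\to T(O)$. Each $s\in\Lambda(O)$
is linearly homotopic to $e$ through maps of pairs, and so it determines a
null-homotopy of $\eta$. This defines an $H$-map
\begin{equation}\label{eq:null}
 \Lambda(O)\to\Null(T(O),\eta).
\end{equation}
Suspension is the product with $(\R^r,\R^r\setminus\{0\})$, so it does not
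change $(T(O),\eta)$. The maps \eqref{eq:null} are compatible with the
embeddings $\Lambda(O)\to\Lambda(O^{(r)})$, $s\mapsto s\times\id$, and with
inclusions of pairs of the same level.

\begin{lemma}\label{lem:freud}
The space $O^{(r)}$ is $(r-2)$-connected, and the connectivity of
$\Lambda(O^{(r)})\to\Null(T(O),\eta)$ tends to infinity with $r$.
\end{lemma}

\begin{proof}
A sphere of dimension less than $r-1$ in $O^{(r)}$ can be perturbed into
$W\times(\R^r\setminus\{0\})$, where it is contractible. As $W\oplus\R^r$ is
contractible, $\Sigma^{m+r}T(O)$ is the suspension spectrum of the unreduced
suspension $SO^{(r)}$. By the Freudenthal theorem, the map from $O^{(r)}$ to the
space of paths between the two poles in $\Omega^\infty\Sigma^\infty SO^{(r)}$ is
$(2r-3)$-connected. On spaces of extensions of $e|_{\partial I^{m+r}}$ over
$I^{m+r}$ it therefore induces an $(r-m-3)$-connected map. By Remark
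\ref{rem:boundary}, this is the map in question.
\end{proof}

The following lemma is the one place where finiteness of $A$ is needed.

\begin{lemma}\label{lem:handle}
Let $(W,O)$ be a pair of level $m\ge1$ and let $f\colon S^i\to O$ be continuous.
Put $W':=W\oplus A^+\oplus\R^{i+1}\oplus\R$, with coordinates $(x,g,v,\tau)$.
There is a pair $(W',O')$ of level $m$ such that
\begin{enumerate}
\item $O'\cap W=O$, and $O'$ contains all points with $x\in O$ and $\tau<1$;
\item as an $H$-space under $O$, the space $O'$ is equivalent to the result of
 attaching $H\times D^{i+1}$ to $O$ along $(h,u)\mapsto hf(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c<c'<c''<\frac12$. Truncating the coordinates $y_j$ at $\pm c'$ changes
$f$ by a homotopy in $O$, so we may assume $|y_j\circ f|\le c'$. Extend $f$ to
$\R^{i+1}$ by $\tilde f(v):=\min(|v|,1)f(v/|v|)$. Choose $\varepsilon>0$ so
small that the $\varepsilon$-ball around $\tilde f(v)$ lies in
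$\{\max_j|y_j|<c''\}$ for all $v$, and lies in $O$ if $|v|\geq1$. Let
$\lambda(g)\in\R$ be the scalar part of $g\in A^+$. If $g$ is invertible, put
$h(g):=g/\lambda(g)\in H$. Now let $O':=O_1\cup O_2\cup O_3$, where
\begin{align*}
 O_1&:=\{x\in O,\ \text{and }|v|>1\text{ or }\tau<1\},\\
 O_2&:=\{\tau>1,\ g\text{ invertible},\ \lambda(g)>0,\
        \|h(g)^{-1}x-\tilde f(v)\|<\varepsilon\},\\
 O_3&:=\{\textstyle\max_j|y_j|>c''\}.
\end{align*}
These sets are open, and the first assertion is clear. To see that we have a
pair, we must show that $aw\in O'$ implies $w\in O'$ for $a\in1+A$. This holds
for $O_1$ and $O_3$ separately. If $aw\in O_2$, then $ag$ is invertible. Since
$A$ is finite, $g$ and hence $a$ are invertible. Then
$h(ag)^{-1}ax=h(g)^{-1}x$, and so $w\in O_2$.

The set $\{|v|>1\text{ or }\tau<1\}$ is contractible, so $O\subset O_1$ is an
equivalence. The coordinates $h(g)$, $\lambda(g)$, $h(g)^{-1}x-\tilde f(v)$, $v$
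and $\tau$ identify $O_2$ with the product of $H$ and a convex set. The
intersection $O_1\cap O_2$ is the part of $O_2$ where $|v|>1$, and is equivalent
to $H\times S^i$. Its inclusion into $O_2$ corresponds to the projection, and
its inclusion into $O_1$ corresponds to $(h,u)\mapsto hf(u)$. Thus $O_1\cup O_2$
is the required homotopy pushout. Finally, $O_3$ is disjoint from $O_2$ and the
inclusion $O_3\cap O_1\subset O_3$ is an equivalence. So adding $O_3$ does not
change the homotopy type.
\end{proof}

\begin{proposition}\label{prop:sequence}
There are pairs $(W_\nu,O_\nu)$ with $(W_0,O_0)=(0,\emptyset)$ and
\[
 \hocolim_\nu\Lambda(O_\nu)\simeq\Null(E,\kappa)
\]
as $H$-spaces, where each pair arises from the previous one by an $r_\nu$-fold
suspension with $r_\nu\ge1$, followed by an application of Lemma
\ref{lem:handle}.
\end{proposition}

\begin{proof}
Along with the pairs we construct compatible $H$-maps $T_\nu:=T(O_\nu)\to E$
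under $\Sph$, starting from $\kappa\colon T_0=\Sph\to E$. Suppose that
$(W_\nu,O_\nu)$ has level $m$ and that $\alpha\in\pi_jT_\nu$ maps to zero in
$\pi_jE$. For large $r$ and $i:=j+m+r-1$, the Freudenthal theorem gives
$\pi_jT_\nu\cong\pi_i(O_\nu^{(r)})$. We take $r_\nu$ so large that this holds
and that the map of Lemma \ref{lem:freud} is $\nu$-connected. Applying Lemma
\ref{lem:handle} to a representative of $\alpha$ gives the next pair and a
cofiber sequence of $H$-spectra
\[
 \Sigma^j\Sigma^\infty_+H\xrightarrow{\ \alpha\ }T_\nu\to T_{\nu+1}.
\]
The map to $E$ extends over $T_{\nu+1}$. If $\alpha=0$, then
$T_{\nu+1}\simeq T_\nu\vee\Sigma^{j+1}\Sigma^\infty_+H$, and we can choose the
extension to hit any given element of $\pi_{j+1}E$.

Each $O_\nu$ is open in a separable Banach space, so $\pi_*T_\nu$ is countable.
By a diagonal enumeration we can arrange that each element of $\pi_*E$ is
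eventually hit, and that each element of each kernel $\ker(\pi_*T_\nu\to\pi_*E)$
is eventually killed. Then $\hocolim T_\nu\to E$ is an equivalence. By the
choice of the $r_\nu$, the maps \eqref{eq:null} induce an equivalence from
$\hocolim\Lambda(O_\nu)$ to $\hocolim\Null(T_\nu,\eta)\simeq\Null(E,\kappa)$.
\end{proof}

We assemble such a sequence into a single open set. Write
$W_\nu=V_\nu\oplus\R^{m_\nu}$ and $\Delta_\nu=W_\nu\setminus O_\nu$. From now
on $W$ is the completion of $\bigcup W_\nu$, a separable Banach $A$-module. Let
$\pr_\nu\colon W\to W_\nu$ be the projection, and let $\tau_\nu$ be the
coordinate $\tau$ that was added in the construction of $W_\nu$. Put
\[
 O:=\bigcup_\nu\{w\in W\mid\pr_\nu w\in O_\nu\text{ and }
 \tau_\mu(w)<1\text{ for all }\mu>\nu\},\qquad\Delta:=W\setminus O.
\]
This is an increasing union by Lemma \ref{lem:handle}, and its members are open
because $\tau_\mu(w)\to0$. We have $0\in\Delta$ and $(1+A)\Delta\subset\Delta$.
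Moreover, if $x\in W_\nu$ and $y'\in W$ involves only the coordinates $y_j$ with
$j>m_\nu$, then
\begin{equation}\label{eq:tail}
 x+y'\in\Delta\iff x\in\Delta_\nu\text{ and }y'=0.
\end{equation}
Indeed, for $y'=0$ this follows from $O_\mu\cap W_\nu=O_\nu$ for $\mu\geq\nu$.
If $y'$ has a non-zero coordinate $y_j$ with $m_\mu<j\le m_{\mu+1}$, then
$\pr_{\mu+1}(x+y')$ lies in $O_\mu^{(r_\mu)}\subset O_{\mu+1}$, and all later
$\tau$-coordinates vanish.

\section{The space of nonvanishing sections}\label{sec:sections}

A non-negative continuous polynomial $q$ of degree at most two on $W$ has the
form $q(x)=b_q((x,1),(x,1))$ for a unique positive semidefinite symmetric
bilinear form $b_q$ on $W\oplus\R$. Its zero set $L_q$ is an affine subspace or
empty. The set of these polynomials with $q(x)\le2(1+\|x\|)^2$ corresponds to a
bounded set of forms. It is compact and metrizable for pointwise convergence,
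and on it $b_q(\zeta,\xi)$ is jointly continuous in $(q,\zeta,\xi)$.

\begin{lemma}\label{lem:forms}
There is a compact convex set $C$ of polynomials as above such that
$\bigcup_{q\in C}L_q=\Delta$ and $(1+A)L_q\subset L_q$ for all $q\in C$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(x_i)_{i\geq1}$ in $O$ and put
$\rho_i:=\min(1,\dist(x_i,\Delta))$. The balls $B_i$ of radius $\rho_i/2$ around
$x_i$ cover $O$. For $p\in\Delta$, the closure $L$ of $(1+A)p$ is an affine
subspace contained in $\Delta$, so $d:=\dist(x_i,L)\ge\rho_i$. By the
Hahn--Banach theorem there is an affine function that vanishes on $L$, takes the
value $d$ at $x_i$ and has a linear part of norm one. Dividing it by
$1+d+\|x_i\|$ gives an affine function $\varphi_{p,i}$ that vanishes on $L$ and
satisfies
\[
 |\varphi_{p,i}(x)|\le1+\|x\|\ \text{ on }W,\qquad
 \varphi_{p,i}\ge c_i:=\frac{\rho_i}{2(1+\rho_i+\|x_i\|)}\ \text{ on }B_i.
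\]
Next choose a dense sequence $(g_j)_{j\geq1}$ in $1+A$ and put
$\varepsilon_j:=2^{-j-1}\|g_j\|^{-2}$. For a word $w$ in the $g_j$, possibly
empty, let $\varepsilon_w$ be the corresponding product of the $\varepsilon_j$.
Then $\sum_w\varepsilon_w\|w\|^2\le2$. The polynomial
\[
 q_p(x):=\sum_{i}\sum_w2^{-i}\varepsilon_w\,\varphi_{p,i}(wx)^2
\]
vanishes at $p$, and $q=q_p$ satisfies, for all $i$ and $j$,
\[
 0\le q(x)\le2(1+\|x\|)^2,\qquad q\ge2^{-i}c_i^2\ \text{ on }B_i,\qquad
 q(g_jx)\le\varepsilon_j^{-1}q(x).
\]
These conditions are closed, convex and independent of $p$. They therefore hold
on the closed convex hull $C$ of the $q_p$. The second one gives
$L_q\subset\Delta$. The third one shows that $L_q$ is invariant under all $g_j$,
and hence under $1+A$.
\end{proof}

Let $Z:=C\times I^\infty$, a compact metrizable space. Let $e\colon Z\to W$ send
$(q,t)$ to the vector with $y_j=t_j$ for all $j$ and all other coordinates zero.
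It is continuous because of the weights. Put
\begin{align*}
 M_0&:=\{\sigma\in C(Z,W)\mid y_j(\sigma(q,t))=0\text{ whenever }t_j=\pm1\},\\
 Y&:=\{s\in e+M_0\mid s(q,t)\notin L_q\text{ for all }(q,t)\in Z\}.
\end{align*}
The set $Y$ is open in $\cA:=e+M_0$, and $H$ acts on it pointwise.

\begin{proposition}\label{prop:type}
There is an equivalence of $H$-spaces $Y\simeq\Null(E,\kappa)$.
\end{proposition}

\begin{proof}
Let $\cA^c\subset\cA$ and $Y^c\subset Y$ consist of the sections that do not
depend on $q$. Fix $\nu$, a finite-dimensional subspace $V\subset V_\nu$ and
$r\ge0$, and write $m=m_\nu$. Let $P$ be the set of restrictions $\bar q$ of the
polynomials $q\in C$ to $V\oplus\R^m$. This is a finite-dimensional compact
convex set. Let $\cA(\nu,V,r)\subset\cA$ consist of the sections
\[
 s(q,t)=\bigl(s'(\bar q,t_1,\dots,t_{m+r}),\,t_{m+r+1},t_{m+r+2},\dots\bigr)
\]
with $s'\colon P\times I^{m+r}\to V\oplus\R^{m+r}$ continuous. Let
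$\cA^c(\nu,V,r)$ be its intersection with $\cA^c$.

These affine subspaces form directed families whose unions are dense in $\cA$
and $\cA^c$. Indeed, $M_0$ is densely spanned by the sections $fw$ with
$f\in C(Z)$ and $w\in\bigcup V_\nu$, together with the sections $(1-t_j^2)f$ in
the direction of $y_j$. By the Stone--Weierstrass theorem, $f$ can be
approximated by functions on some $P\times I^{m+r}$. The argument for $\cA^c$ is
the same.

By \eqref{eq:tail}, a section $s\in\cA(\nu,V,r)$ lies in $Y$ if and only if
$s'(\bar q,t)\notin L_{\bar q}\times\{0\}$ for all $(\bar q,t)$. In the notation
of Appendix \ref{app}, with $F=V\oplus\R^m$, this says that $Y\cap\cA(\nu,V,r)$
is the space of maps $I^{m+r}\to\Gamma_r(P)$ that send the face $t_j=\pm1$ to
the convex set $\{y_j\equiv\pm1\}\subset\Gamma_r(P)$. The space
$Y\cap\cA^c(\nu,V,r)$ has the same description with $O_r(P)$ in place of
$\Gamma_r(P)$. By Proposition \ref{prop:stable} and Remark \ref{rem:boundary},
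for large $r$ the inclusion
\[
 Y\cap\cA^c(\nu,V,r)\subset Y\cap\cA(\nu,V,r)
\]
is $(r-m-\dim P-6)$-connected. We let first $r$ and then $(\nu,V)$ grow. Lemma
\ref{lem:dense} then shows that $Y^c\subset Y$ is an equivalence.

Finally, $s\mapsto s\times\id$ embeds $\Lambda(O_\nu)$ equivariantly in $Y^c$.
By \eqref{eq:tail}, the images are the intersections of $Y^c$ with an increasing
sequence of affine subspaces, and the union of these subspaces is dense in
$\cA^c$. So $\hocolim\Lambda(O_\nu)\simeq Y^c$ by Lemma \ref{lem:dense}, and
Proposition \ref{prop:sequence} applies.
\end{proof}

We turn to homogeneity. Identify $s\in\cA$ with $(s,1)\in C(Z,W\oplus\R)$, and
let $M:=M_0\oplus C(Z)\cdot(e,1)$. This is a separable Banach $C(Z)$-module. The
algebra $A$ acts on it, by zero on the last coordinate, and $AM\subset M_0$. For
$\zeta,\xi\in M$ define $\langle\zeta,\xi\rangle\in C(Z)$ by
\[
 \langle\zeta,\xi\rangle(q,t):=b_q\bigl(\zeta(q,t),\xi(q,t)\bigr).
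\]
Let $\cK$ be the closed linear span, in the operator norm, of the operators
\begin{equation}\label{eq:rankone}
 \xi\mapsto\langle\zeta,a\xi\rangle\,\sigma\qquad
 (\zeta\in M,\ a\in A^+,\ \sigma\in M_0).
\end{equation}

\begin{proposition}\label{prop:homog}
The algebra $D:=A\ltimes\cK$ is finite, and $D$, $M$, $M_0$ and $Y$ satisfy the
assumptions of Proposition \ref{prop:stab}.
\end{proposition}

\begin{proof}
The operators \eqref{eq:rankone} are closed under composition with each other
and with elements of $A$ on either side. They depend continuously on
$(\zeta,a,\sigma)$, so $\cK$ is separable. By Lemma \ref{lem:finite}, $D$ is
finite. Clearly $DM\subset M_0$.

Let $z=(q,t)$, and let $s\in\cA$ satisfy $s(z)\in L_q$. Since $L_q$ is invariant
under $1+A$, the vector $(as)(z)\in W\oplus\R$ lies in the null space of $b_q$
for each $a\in A^+$. Hence $(ks)(z)=0$ for all $k\in\cK$. So $1+D$ maps
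$\{s\in\cA\mid s(z)\in L_q\}$ into itself, and $D^\circ$ preserves $Y$.

For $s\in Y$ the function $\langle s,s\rangle$ is strictly positive, and we can
take
\[
 \theta_s(\delta)\xi:=\frac{\langle s,\xi\rangle}{\langle s,s\rangle}\,\delta .
 \qedhere
\]
\end{proof}

\section{The string group as a Banach extension of \texorpdfstring{$G$}{G}}
\label{sec:banach}

\begin{theorem}\label{thm:step}
Let $A$ be a finite Banach algebra, $E$ a spectrum with countable homotopy
groups and $\kappa\colon BA^\circ\to\Omega^\infty E$ a pointed map. Then there
is a finite Banach algebra $A'$ and a continuous homomorphism $A'\to A$ with a
bounded linear section such that $B(A')^\circ$ is equivalent over $BA^\circ$ to
the base point component of the homotopy fiber of $\kappa$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:type}, $Y_{hA^\circ}$ is the homotopy fiber of
$\kappa$. Choose $s_0\in Y$ in the component of the base point, and apply
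Propositions \ref{prop:homog} and \ref{prop:stab}. The algebra $A'$ is finite
since it is a closed subalgebra of $C([0,1],D)$.
\end{proof}

Taking $A=0$ and replacing $E$ by $\Sigma^2E$ gives the following.

\begin{corollary}
Each infinite loop space with countable homotopy groups is equivalent, as a loop
space, to the Banach--Lie group $A^\circ$ of a finite Banach algebra $A$. This
applies in particular to $K(\pi,n)$ for all $n$ and all countable abelian groups
$\pi$.
\end{corollary}

We call a connected finite-dimensional Lie group $G$ \emph{classical} if it has
a smooth homomorphism $\rho\colon G\to GL_n(\K)$, with
$\K\in\{\R,\mathbb{C},\mathbb{H}\}$ and $n\geq0$, that is injective on $\pi_1$
and bijective on $\pi_i$ for $i\ge2$. The defining representations show that
$SO(n)$, $U(n)$, $SU(n)$ and $Sp(n)$ are classical. So are $Spin(n)$ for
$n\geq3$, by the vector representation, and the trivial group.

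\begin{theorem}\label{thm:banach}
Let $G$ be classical and let $X$ be a simply connected countable CW-complex. Let
$b\colon X\to BG$ be a map that is bijective on $\pi_i$ for all but finitely
many $i$. Then $b$ has a model $N\to\Gh\to G$ consisting of separable
Banach--Lie groups. In particular, this holds for all connected covers of $G$.
\end{theorem}

\begin{proof}
Let $A=M_n(\K)$, so that $A^\circ\cong GL_n(\K)$, and let $K$ be the identity
component of this group. The composite $B\rho\circ b$ factors through $BK$. The
map $BK\to BA^\circ$ is an equivalence or the homotopy fiber of the first
Stiefel--Whitney class. Since $X$ and $BK$ are simply connected, $X\to BK$ has a
Moore--Postnikov tower of principal fibrations \cite[Theorem 4.71]{Hat}. By our
assumptions this tower is finite, and each stage is the homotopy fiber of a map
from the previous one to some $K(\pi,i)$ with $\pi$ countable and abelian.

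We apply Theorem \ref{thm:step} once for each stage. This gives a finite Banach
algebra $A'$ and a homomorphism $A'\to A$ with a bounded linear section such
that $B(A')^\circ\simeq X$ over $BA^\circ$. The group $(A')^\circ$ is connected.
The map $(A')^\circ\to K$ is the restriction of a split linear surjection to an
open set, so it is an extension of Banach--Lie groups. Its pullback
$L:=G\times_K(A')^\circ$ is an extension of $G$, and $BL$ is the homotopy
pullback of $BG\to BK\leftarrow X$.

The projection $BL\to X$ has the section $(b,\id)$. Its homotopy fiber is that
of $BG\to BK$, which has no homotopy in degrees $\ge2$ since $G$ is classical.
So the section is bijective on $\pi_i$ for $i\ge2$, and it identifies $X$ with
the universal cover of $BL$. This universal cover is $B\Gh$, where $\Gh$ is the
identity component of $L$. As $G$ is connected, $\Gh\to G$ is still an
extension.
\end{proof}

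For the trivial group $G$, the theorem says that every connected topological
group with only finitely many non-zero homotopy groups, all of them countable,
is equivalent as a loop space to a Banach--Lie group. For $G=Spin(n)$ with $n$
large it gives Banach--Lie models for $String(n)$, $Fivebrane(n)$ and all later
stages of the Whitehead tower, in the stable range and beyond it.

\begin{corollary}\label{cor:string}
Let $G$ be a compact, simple and 1-connected Lie group other than $F_4$, $E_6$,
$E_7$, $E_8$. Then $G$ has a smooth string group model that is a separable
Banach--Lie group, namely an extension of $G$ by a Banach--Lie group of homotopy
type $K(\Z,2)$.
\end{corollary}

\begin{proof}
For $SU(n)$, $Sp(n)$ and $Spin(n)$ this follows from Theorem \ref{thm:banach}
and the long exact homotopy sequence. Since $Spin(7)/G_2\cong S^7$, the
inclusion $G_2\subset Spin(7)$ is bijective on $\pi_3$. If we restrict the
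extension of $Spin(7)$ to $G_2$, then the connecting homomorphism
$\pi_3(G_2)\to\pi_2(N)$ is therefore still bijective. So the restriction is a
3-connected cover of $G_2$.
\end{proof}

\begin{remark}
Our construction sees a group only through the associative algebra that it
generates in a representation. This is why it starts from the general linear
groups. Restricting along a representation of any compact, simple and
1-connected $G$ gives a Banach extension of $G$ by a $K(\Z,2)$. But its class is
the multiple of the generator of $H^4(BG,\Z)$ given by the Dynkin index, and for
the four excluded groups this does not produce the generator. For an infinite
tower we obtain an inverse system of Banach algebras, without the uniform bounds
that a Banach limit would require.
\end{remark}

\section{Fr\'echet models for arbitrary homotopy types}\label{sec:frechet}

If we allow Fr\'echet--Lie groups, then any connected open subset of a Hilbert
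space is homogeneous, and we need not stabilize.

\begin{lemma}\label{lem:openset}
Let $G$ be a compact Lie group, $X$ a countable CW-complex and
$b\colon X\to BG$ a map. Then there is a norm-continuous orthogonal
representation of $G$ on a Hilbert space $\cH$ and a bounded invariant open set
$U\subset\cH$ with $U_{hG}\simeq X$ over $BG$.
\end{lemma}

\begin{proof}
The space $X$ is homotopy equivalent to a countable locally finite simplicial
complex. The product of such a complex with $\ell^2$ is an $\ell^2$-manifold
\cite{West}, and thus homeomorphic to an open subset of $\ell^2$ \cite{Hend}. We
may therefore assume that $X$ is an open subset of the unit ball of $\ell^2$.

Choose an embedding $G\subset O(n)$ and put
$\cH:=\ell^2\oplus\Hom(\ell^2,\R^n)$, with $G$ acting on $\R^n$. The Stiefel
manifold $\{f\mid ff^*=1\}\subset\Hom(\ell^2,\R^n)$ is a universal principal
$G$-bundle. So $b$ is represented by a continuous family $(Q_x)_{x\in X}$ of
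$G$-orbits in it. Their union $Q\subset\cH$ is a principal bundle over $X$,
classified by $b$. All these orbits are congruent under the orthogonal group of
$\ell^2$, so they have tubular neighborhoods of a common radius $\varepsilon$.
Put
\[
 U:=\{(x,f)\mid x\in X,\ \dist(f,Q_x)<\varepsilon\}.
\]
Moving $f$ linearly to the nearest point of $Q_x$ is an equivariant deformation
retraction of $U$ onto $Q$.
\end{proof}

Let $BC^\infty(\cH,\cH)$ be the Fr\'echet space of smooth maps that are bounded
together with each of their Fr\'echet derivatives. Let $\Diff_b(\cH)$ be the
group of diffeomorphisms $\phi$ such that $\phi-\id$ and $\phi^{-1}-\id$ belong
to this space. Walter \cite{Wal} proved that $\Diff_b(\cH)$ is a Lie group, with
$\phi\mapsto\phi-\id$ as a global chart onto an open subset of
$BC^\infty(\cH,\cH)$. We also use that the continuous paths in a Lie group form
a Lie group \cite{GN}.

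\begin{theorem}\label{thm:frechet}
Let $G$ be a compact Lie group, $X$ a connected countable CW-complex and
$b\colon X\to BG$ a map that is surjective on $\pi_1$. Then $b$ has a model
consisting of metrizable Fr\'echet--Lie groups. In particular, this holds for
all connected covers of all compact connected Lie groups.
\end{theorem}

\begin{proof}
Take $U\subset\cH$ from Lemma \ref{lem:openset}. It is connected by the
assumption on $\pi_1$. Let $\cF\subset BC^\infty(\cH,\cH)$ be the closed subspace
of maps that vanish outside $U$. Then $\cD:=\Diff_b(\cH)\cap(\id+\cF)$ is a Lie
subgroup that preserves $U$. Let $\cP_*$ be the Lie group of continuous paths in
$\cD$ that start at $\id$.

The group $G$ acts on $\cD$ and $\cP_*$ by conjugation, and each single element
acts by a continuous linear map in the chart. To see that the action is smooth,
choose a compactly supported smooth function $\beta$ with $\beta(\|x\|^2)=1$ on
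a ball around $0$ containing $U$. For $\xi$ in the Lie algebra of $G$ put
$\psi_\xi(x):=\exp(\beta(\|x\|^2)\xi)\,x$. This is an element of $\Diff_b(\cH)$
with inverse $\psi_{-\xi}$, and it depends smoothly on $\xi$. On $\cD$,
conjugation by $\exp\xi$ agrees with conjugation by $\psi_\xi$, which proves
smoothness. We obtain a Lie group $\cP:=G\ltimes\cP_*$ that acts on $U$ by
$(g,\gamma)\cdot x=g\,\gamma(1)(x)$.

For $x\in U$ choose a function $\chi_x$ with bounded derivatives, supported in
$U$ and with $\chi_x(x)=1$. For $x'$ near $x$, the path
$t\mapsto\id+t\chi_x\cdot(x'-x)$ lies in $\cP_*$ and moves $x$ to $x'$. So
$\cP_*$ acts transitively on $U$, and the orbit maps have local sections. Fix
$s\in U$ and let $\Gh\subset\cP$ be its stabilizer. Then $\Gh\to G$ is
surjective. Since $\cP_*$ is contractible, we have
\[
 B\Gh\simeq U_{h\cP}\simeq U_{hG}\simeq X\quad\text{over }BG.
\]

It remains to provide the smooth structure. The space of continuous paths in
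$\cF$ that start at $0$ is the direct sum of
$\cF_1:=\{\zeta\mid\zeta(1)(s)=0\}$ and a copy of $\cH$, embedded by
$\delta\mapsto(t\mapsto t\chi_s\delta)$. Let $\zeta_\gamma$ be the
$\cF_1$-component of $\gamma-\id$. Then
\[
 (g,\gamma)\mapsto\bigl(g,\ \zeta_\gamma,\ \gamma(1)(s)-g^{-1}s\bigr)
\]
is a diffeomorphism from $\cP$ onto an open subset of $G\times\cF_1\times\cH$.
It takes $\Gh$ to the part where the last coordinate vanishes. So $\Gh$ is a Lie
subgroup, diffeomorphic to an open subset of $G\times\cF_1$, and $\Gh\to G$
corresponds to the projection. Hence $\Gh$ is a metrizable Fr\'echet--Lie group
and $\Gh\to G$ is an extension.
\end{proof}

\begin{problem}\label{prob}
Does each map as in Theorem \ref{thm:frechet} have a model consisting of
Banach--Lie groups? We can neither prove nor disprove this. The first cases that
we leave open are the string groups of $F_4$, $E_6$, $E_7$ and $E_8$ and, for
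trivial $G$, the loop space of $S^3\vee S^3$.
\end{problem}

\appendix

\section{Constant sections in the stable range}\label{app}

Let $F$ be a finite-dimensional vector space and let $P$ be a non-empty compact
convex set of non-negative polynomials of degree at most two on $F$. As before,
$L_q$ is the zero set of $q$. For $r\geq3$ put
\begin{align*}
 O_r(P)&:=(F\oplus\R^r)\setminus\bigcup_{q\in P}L_q\times\{0\},\\
 \Gamma_r(P)&:=\{s\in C(P,F\oplus\R^r)\mid
   s(q)\notin L_q\times\{0\}\text{ for all }q\in P\}.
\end{align*}
These sets are open by compactness of $P$, and $O_r(P)$ is the subspace of
constant maps in $\Gamma_r(P)$. As in Lemma \ref{lem:freud}, $O_r(P)$ is
$(r-2)$-connected. We base all spaces at a fixed point of
$F\times(\R^r\setminus\{0\})$.

\begin{proposition}\label{prop:stable}
The inclusion $O_r(P)\to\Gamma_r(P)$ is bijective on $\pi_k$ for
$2\le k\le 2r-6-\dim P$.
\end{proposition}

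\begin{proof}
Let $\Phi(P)$ be the homotopy fiber. We show by induction on $d=\dim P$ that
$\pi_k\Phi(P)=0$ for $1\le k\le2r-6-d$. For $d=0$ the inclusion is the identity.

Cut $P$ by a hyperplane of its affine hull into compact convex sets $P_1$ and
$P_2$ with non-empty intersection $P_0$ of dimension less than $d$. Then
\[
 O_r(P)=O_r(P_1)\cap O_r(P_2),\qquad O_r(P_0)=O_r(P_1)\cup O_r(P_2).
\]
For the second equality, note that a common zero of $q_1\in P_1$ and
$q_2\in P_2$ is a zero of each point on the segment between them, and that this
segment meets $P_0$. So the four spaces form a homotopy pushout square of
$(r-2)$-connected spaces. By the Blakers--Massey theorem (see \cite{Goo}), the
map from $O_r(P)$ to the homotopy pullback of the other three is
$(2r-5)$-connected.

The corresponding square of the spaces $\Gamma_r$ is a pullback, and the
restriction $\Gamma_r(P_1)\to\Gamma_r(P_0)$ is a Serre fibration. To see the
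latter, take a compact family $s$ of sections over $P_1$ and a homotopy of its
restriction to $P_0$. Extend the homotopy to maps
$\tilde s_u\colon P_1\to F\oplus\R^r$, $u\in[0,1]$, with $\tilde s_0=s$. By
compactness these avoid $L_q\times\{0\}$ for all $q$ in a neighborhood of $P_0$.
If $\chi\colon P_1\to[0,1]$ is supported in this neighborhood and equals $1$ on
$P_0$, then $q\mapsto\tilde s_{\chi(q)u}(q)$ is the required lift. Thus the
square of the $\Gamma_r$ is a homotopy pullback.

It follows that the map from $\Phi(P)$ to the homotopy pullback of
$\Phi(P_1)\to\Phi(P_0)\leftarrow\Phi(P_2)$ has a $(2r-6)$-connected homotopy
fiber. For $1\le k\le2r-6-d$ the induction hypothesis gives
$\pi_{k+1}\Phi(P_0)=0$. So by the Mayer--Vietoris sequence the map
\[
 \pi_k\Phi(P)\to\pi_k\Phi(P_1)\times\pi_k\Phi(P_2)
\]
is injective.

Suppose that $\alpha\in\pi_k\Phi(P)$ is non-zero. Repeated bisection gives
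compact convex sets $P\supset P^1\supset P^2\supset\cdots$ that shrink to a point
$q$, such that $\alpha$ restricts to a non-zero class over each $P^n$. Now
$O_r(\{q\})$ is the increasing union of the open sets $O_r(P^n)$. Moreover, a
compact family of sections over $P^n$ becomes linearly homotopic to its constant
value at $q$ after restriction to some smaller $P^{n'}$. Hence both
$\colim_n\pi_*O_r(P^n)$ and $\colim_n\pi_*\Gamma_r(P^n)$ map isomorphically to
$\pi_*O_r(\{q\})$. This gives $\colim_n\pi_k\Phi(P^n)=0$, a contradiction.
\end{proof}

\end{document}
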